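\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Sharp estimates in the Erd\H{o}s--Fuchs theorem]{Sharp error estimates in the Erd\H{o}s--Fuchs theorem\\ for three or more summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a linear function of $n$ can approximate the number of sums of $k\geqslant3$ terms of a sequence of nonnegative integers that do not exceed $n$. For every sequence the error is at least a constant times $n^{(1-1/k)^2}$ infinitely often, and for a suitable set it is $O(n^{(1-1/k)^2})$.

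The exponent $1/4$ of Erd\H{o}s and Fuchs, which Vaughan extended to every $k$ in 1972, is therefore optimal only for two summands. The lower bound comes from a nonlinear version of the Roth--Montgomery method of discrepancy theory, and it also applies to main terms of the form $cn^\beta$.
\end{abstract}
\maketitle

\section{Introduction}

Counting functions are step functions, and one usually understands them by comparison with a smooth main term. In lattice point theory, as in the theory of irregularities of distribution, the accuracy of such a comparison has a limit, which is often due to discreteness alone. In additive number theory the question takes the following form. Let $k\geqslant2$ and let $a_1\leqslant a_2\leqslant\cdots$ be nonnegative integers tending to infinity. Below, the word \emph{sequence} always refers to such an object. Set
\[
R_k(n)=\#\left\{(j_1,\ldots,j_k):a_{j_1}+\cdots+a_{j_k}\leqslant n\right\}.
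\]
One asks how small $R_k(n)-cn$ can be for a constant $c>0$. When $k=2$ and the $a_j$ are the squares, this is essentially the Gauss circle problem, and Hardy showed that the error is not $O(n^{1/4})$. Erd\H{o}s and Fuchs \cite{EF} discovered that almost the same holds for an arbitrary sequence.

\begin{thm}\label{thm:EF}
There is no sequence and no $c>0$ for which
\[
R_2(n)=cn+o\big(n^{1/4}(\log n)^{-1/2}\big).
\]
\end{thm}

The logarithm was later removed by Jurkat (unpublished) and by Montgomery and Vaughan \cite{MV}. Ruzsa \cite{Ruzsa} then constructed a sequence with error $O(n^{1/4}\log n)$, so that $1/4$ is the correct exponent for two summands. See e.g. \cite{Bateman}, \cite{CRS}, \cite{Horvath}, \cite{Sarkozy} for variants with other main terms, with unordered representations, or with several sequences.

For $k\geqslant3$ the correct exponent has remained unknown. Vaughan \cite{Vaughan} extended Theorem \ref{thm:EF} to every $k$, again with the exponent $1/4$, and the error $o(n^{1/4})$ was excluded by Hayashi \cite{Hayashi}; see also Tang \cite{Tang}. In the opposite direction, Ruzsa's construction was carried over to $k$ summands by Dai and Pan \cite{DP} and by Rozgonyi and S\'andor \cite{RS}. To our knowledge, no lower bound with an exponent larger than $1/4$ has been obtained, and these constructions do not go below the exponent $1-\frac{3}{2k}$. For three summands this leaves the range between $1/4$ and $1/2$.

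In this paper we close the gap for every $k\geqslant3$, up to a constant factor. For three summands the answer is $n^{4/9}$.

\begin{thm}\label{MainResult}
Let $k\geqslant3$ and $c>0$. There exists $C>0$, depending only on $k$ and $c$, such that every sequence satisfies
\[
\limsup_{n\to\infty}\frac{|R_k(n)-cn|}{n^{(1-1/k)^2}}\geqslant C.
\]
Conversely, there exists a strictly increasing sequence for which
\[
R_k(n)=cn+O\big(n^{(1-1/k)^2}\big).
\]
\end{thm}

Both halves hold in a more general form. Following Vaughan, we fix $0<\beta<k$ and $c>0$, and we put
\[
E(n)=R_k(n)-cn^\beta,\qquad \alpha=\frac\beta k,\qquad
\kappa=(k-1)\,\alpha\max\Big\{1-\alpha,\frac12\Big\}.
\]
For $\beta=1$ we have $\kappa=(1-1/k)^2$.

\begin{thm}\label{thm:lower}
Let $k\geqslant2$, $0<\beta<k$ and $c>0$. There exist $C,X_0>0$, depending only on $k$, $\beta$ and $c$, such that for every sequence and every $X\geqslant X_0$
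\[
\sum_{n=0}^{\infty}E(n)^2e^{-n/X}\geqslant CX^{1+2\kappa}.
\]
\end{thm}

\begin{thm}\label{thm:upper}
Let $k\geqslant2$, $0<\beta\leqslant1$ and $c>0$. If $(k,\beta)\neq(2,1)$, there exists a strictly increasing sequence with $E(n)=O(n^\kappa)$. If $(k,\beta)=(2,1)$, there exists one with $E(n)=O(n^{1/4}\sqrt{\log n})$.
\end{thm}

For $\beta\geqslant k/2$ the exponent $\kappa$ is the one in \cite{Vaughan} and \cite{Hayashi}. For $\beta<k/2$ it exceeds their exponent $\frac\beta2-\frac14$ by $(\frac12-\alpha)(\beta+\frac12-\alpha)>0$.

We take the plan of the proof of Theorem \ref{thm:lower} from the work of Brandolini, Monguzzi and Monti \cite{BMM} on discrepancy in the Heisenberg group, which builds on ideas of Roth \cite{Roth} and Montgomery \cite{Montgomery}. They restrict Plancherel's identity to a window of frequencies and bound from below, on that window, the multiplier produced by the test sets. What remains is the energy of the points in the window. They control it with a nonnegative kernel that combines an exponential damping with a frequency cutoff. The off-diagonal terms can then be dropped, and the window is tuned so that the diagonal just outweighs the contribution of the continuous measure.

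Our problem is not linear in the points. If $f$ is the generating function of the sequence, the role of the multiplier falls to $f^{k-1}$, which depends on the sequence and may vanish. Differentiating $f^k$ and using positivity are familiar steps in proofs of Theorem \ref{thm:EF}; see \cite{MV}. The new ingredient is Lemma \ref{lem:root}, which allows us to replace $f^{k-1}$ by the corresponding power of the main term.

The value of the exponent can be understood as follows. For $\beta=1$, consecutive terms of size $n$ are about $H=n^{1-1/k}$ apart. When $n$ passes a term $a_j$, about $(n-a_j)^{1-1/k}$ new sums appear that consist of $a_j$ and $k-1$ small terms. Over one gap this creates a ripple of height $H^{1-1/k}=n^{(1-1/k)^2}$. The same quantity measures the effect of the flat points of the body $|x_1|^k+\cdots+|x_k|^k\leqslant n$ on its lattice point count; see \cite{Kratzel}, \cite{Randol}. Theorem \ref{MainResult} says that no sequence can cancel the ripple, and that all other fluctuations can be kept below it.

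The sequence in Theorem \ref{thm:upper} is random, as in \cite{Ruzsa}. Its terms are chosen in antithetic pairs, a device from Monte Carlo integration \cite{Haber}, \cite{HM}. This removes the slow fluctuations that independent choices would create. We do not decide whether a logarithmic factor is needed when $(k,\beta)=(2,1)$, nor whether $\kappa$ is optimal when $\beta>1$.

Section \ref{s:generating} introduces the generating function. Section \ref{s:main} derives Theorems \ref{thm:lower} and \ref{MainResult} from two estimates, which are established in Sections \ref{s:above} and \ref{s:below}. Section \ref{s:upper} contains the construction for Theorem \ref{thm:upper}, and Section \ref{s:random} contains the moment bound on which it rests.

We write $A\lesssim B$, or $B\gtrsim A$, when $A\leqslant CB$ for a constant $C$ that depends only on $k$, $\beta$ and $c$. We write $A\approx B$ when both $A\lesssim B$ and $B\lesssim A$ hold. Complex powers are taken with the principal branch.

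\section{The generating function}\label{s:generating}

Here we express the error term through a holomorphic function and describe the contribution of the main term.

\subsection{The basic identity}
Fix $X\geqslant1$ and suppose that
\[
W=\sum_{n=0}^\infty E(n)^2e^{-n/X}
\]
is finite. Then $|E(n)|\leqslant W^{1/2}e^{n/(2X)}$. Hence the series
\[
\mathcal E(s)=\sum_{n=0}^\infty E(n)e^{-ns},\qquad \sum_{n=0}^\infty R_k(n)e^{-ns}
\]
converge absolutely for $\operatorname{Re}s>1/(2X)$. Set
\[
f(s)=\sum_{j=1}^\infty e^{-a_js}.
\]
For real $s>0$, Tonelli's theorem gives $f(s)^k=(1-e^{-s})\sum_nR_k(n)e^{-ns}$. Therefore $f$ also converges absolutely for $\operatorname{Re}s>1/(2X)$, and in this half-plane
\begin{equation}\label{eq:identity}
f(s)^k=P(s)+(1-e^{-s})\mathcal E(s),\qquad
P(s)=c\,(1-e^{-s})\sum_{n=1}^\infty n^\beta e^{-ns}.
\end{equation}
We shall use the inequality $|1-e^{-s}|\leqslant|s|$, valid for $\operatorname{Re}s\geqslant0$, and Parseval's identity in the form
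\begin{equation}\label{eq:parseval}
\int_{-\pi}^\pi|\mathcal E(x+iy)|^2dy=2\pi\sum_{n=0}^\infty E(n)^2e^{-2nx}\leqslant2\pi W,\qquad x\geqslant\frac1X.
\end{equation}

\subsection{The main term}

\begin{lem}\label{lem:P}
There exists $0<\delta<1$, depending only on $\beta$, such that for $\operatorname{Re}s>0$ and $|s|\leqslant\delta$
\[
P(s)=c\,\Gamma(\beta+1)s^{-\beta}\big(1+O(|s|)\big),\qquad
|P(s)|\approx|s|^{-\beta},\qquad |P'(s)|\lesssim|s|^{-\beta-1}.
\]
\end{lem}

\begin{proof}
We apply the Poisson summation formula to the continuous function equal to $x^\beta e^{-sx}$ for $x\geqslant0$ and to $0$ for $x<0$. This gives
\[
\sum_{n=1}^\infty n^\beta e^{-ns}=\Gamma(\beta+1)\big(s^{-\beta-1}+h(s)\big),\qquad
h(s)=\sum_{m\in\mathbb Z\setminus\{0\}}(s+2\pi im)^{-\beta-1}.
\]
The function $h$ is holomorphic in $|s|<2\pi$. All three assertions follow from
\[
P(s)=c\,\Gamma(\beta+1)\Big(\frac{1-e^{-s}}{s}\,s^{-\beta}+(1-e^{-s})h(s)\Big).\qedhere
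\]
\end{proof}

\section{Proof of the Main Result}\label{s:main}

The argument compares two bounds for the energy of $f'$ in a window of frequencies. The first, \eqref{eq:above}, holds because a small error term forces $f$ to be smooth. The second, \eqref{eq:below}, holds because $f$ is the transform of a sum of point masses.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $X$ be large. We may assume that $W\leqslant X^{1+2\kappa}$, since otherwise there is nothing to prove. For $1/X\leqslant T\leqslant\delta/4$ define
\begin{equation}\label{eq:J}
\mathcal J(X,T)=\int_{-T}^T\Big|f'\Big(\frac2X+i\tau\Big)\Big|^2d\tau.
\end{equation}
Propositions \ref{prop:above} and \ref{prop:below} provide constants $C_1,C_2>0$, depending only on $k$, $\beta$ and $c$, such that
\begin{equation}\label{eq:above}
\mathcal J(X,T)\leqslant C_1X^{1+2\alpha}+C_1X^2\min\big\{T^{2+2(k-1)\alpha}W,\ T^{1+1/k}W^{1/k}\big\}
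\end{equation}
and
\begin{equation}\label{eq:below}
\mathcal J(X,T)\geqslant C_2\,TX^{2+\alpha}.
\end{equation}
We choose
\[
T=\frac{2C_1}{C_2}X^{\alpha-1}.
\]
Since $0<\alpha<1$, this value is admissible for large $X$. The right-hand side of \eqref{eq:below} now equals $2C_1X^{1+2\alpha}$, and so
\[
X^{2\alpha-1}\leqslant\min\big\{T^{2+2(k-1)\alpha}W,\ T^{1+1/k}W^{1/k}\big\}.
\]
The first entry of the minimum gives
\[
W\gtrsim X^{2\alpha-1+(1-\alpha)(2+2(k-1)\alpha)}=X^{1+2(k-1)\alpha(1-\alpha)},
\]
and the second gives
\[
W\gtrsim X^{k(2\alpha-1)+(k+1)(1-\alpha)}=X^{1+(k-1)\alpha}.
\]
The larger of the two exponents is $1+2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
Take $\beta=1$, so that $\kappa=(1-1/k)^2$. If $\limsup_n|E(n)|n^{-\kappa}=\rho$ is finite, then
\[
\limsup_{X\to\infty}X^{-1-2\kappa}\sum_{n=0}^\infty E(n)^2e^{-n/X}\leqslant\Gamma(1+2\kappa)\rho^2.
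\]
Theorem \ref{thm:lower} therefore bounds $\rho$ from below by a positive constant depending only on $k$ and $c$. The converse is the case $\beta=1$, $k\geqslant3$ of Theorem \ref{thm:upper}.
\end{proof}

\section{An upper bound for the minimal error}\label{s:upper}

In this section and the next we assume $0<\beta\leqslant1$. Thus $\alpha\leqslant1/2$ and $\kappa=(k-1)\alpha(1-\alpha)$. We first construct a sequence of real numbers and then move its terms to distinct integers.

For $b>0$ let $\varphi(x)=(x/b)^{1/\alpha}$, and let $\lambda$ be the image under $\varphi$ of Lebesgue measure on $[0,\infty)$. Then $\lambda([0,t])=bt^\alpha$. For $\gamma\geqslant0$ let $\Pi_\gamma(t)=t^\gamma$ if $t\geqslant0$ and $\Pi_\gamma(t)=0$ if $t<0$, with $\Pi_0(0)=1$. By Dirichlet's integral, the convolution powers of $\lambda$ satisfy
\[
\lambda^{*m}\big((-\infty,t]\big)=b_m\Pi_{m\alpha}(t),\qquad b_m=\frac{(b\,\Gamma(1+\alpha))^m}{\Gamma(1+m\alpha)},\qquad m\geqslant0.
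\]
We fix $b$ so that $b_k=c$.

Let $U_1,U_2,\ldots$ be independent random variables, uniformly distributed in $(0,1)$. For $\ell\geqslant1$ set
\[
w_{2\ell-1}=\varphi(2\ell-1-U_\ell),\qquad w_{2\ell}=\varphi(2\ell-1+U_\ell).
\]
These two points lie in $[y_{\ell-1},y_\ell]$, where $y_\ell=\varphi(2\ell)$. Consider the signed measure
\[
\widetilde\varepsilon_\ell=\delta_{2\ell-1-U_\ell}+\delta_{2\ell-1+U_\ell}-\chi_{[2\ell-2,2\ell]}(x)\,dx
\]
and its image $\varepsilon_\ell$ under $\varphi$. The following properties are immediate.
\begin{enumerate}
\item[(i)] The measure $\widetilde\varepsilon_\ell$ annihilates affine functions.
\item[(ii)] The measure $\varepsilon_\ell$ is supported in $[y_{\ell-1},y_\ell]$. It has total mass $0$ and total variation $4$.
\item[(iii)] For every locally bounded Borel function $g$ we have $\mathbb E\int g\,d\varepsilon_\ell=0$.
\end{enumerate}
With $\varepsilon=\sum_\ell\varepsilon_\ell$ we have $\sum_j\delta_{w_j}=\lambda+\varepsilon$. Let $N(t)$ be the number of $k$-tuples with $w_{j_1}+\cdots+w_{j_k}\leqslant t$. Expanding $(\lambda+\varepsilon)^{*k}$ we find, for $t\geqslant0$,
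\begin{equation}\label{eq:expansion}
N(t)=ct^\beta+\sum_{m=1}^k\binom km b_{k-m}\,\Pi_{(k-m)\alpha}*\varepsilon^{*m}(t).
\end{equation}
The exponents $(k-m)\alpha$ in this sum belong to $[0,1)$. The next proposition, proved in Section \ref{s:random}, controls each term. Here $\|\cdot\|_p$ is the $L^p$ norm on the probability space.

\begin{prop}\label{prop:moments}
Let $0\leqslant\gamma<1$ and $1\leqslant m\leqslant k$. For all $X\geqslant1$ and $p\geqslant2$,
\[
\big\|\Pi_\gamma*\varepsilon^{*m}(X)\big\|_p\lesssim X^{(1-\alpha)\gamma}\,(pX^\alpha)^{(m-1)/2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For an integer $n\geqslant3$ take $X=n$ and $p=2\log n$. By \eqref{eq:expansion} and Proposition \ref{prop:moments},
\[
\|N(n)-cn^\beta\|_p\lesssim\sum_{m=1}^kn^{(1-\alpha)(k-m)\alpha}(n^\alpha\log n)^{(m-1)/2}
=n^\kappa\sum_{m=1}^k\Big(n^{\alpha(\alpha-1/2)}\sqrt{\log n}\Big)^{m-1}.
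\]
The last sum is bounded if $\alpha<1/2$. The only other case is $(k,\beta)=(2,1)$, where it is $O(\sqrt{\log n})$. By Markov's inequality, a random variable exceeds $e$ times its $L^p$ norm with probability at most $e^{-p}=n^{-2}$. The Borel--Cantelli lemma therefore yields a realization of $(w_j)$ for which $N(n)-cn^\beta$ obeys the bound claimed for $E(n)$.

It remains to pass to integers. Define $a_1=\lceil w_1\rceil$ and $a_j=\max\{a_{j-1}+1,\lceil w_j\rceil\}$ for $j\geqslant2$. This sequence is strictly increasing, and
\[
a_j=\max_{h\leqslant j}\big(\lceil w_h\rceil+j-h\big).
\]
Since $y_{\ell+1}-y_\ell\to\infty$, there is an integer $j_0$ such that $w_{j+4}-w_j\geqslant4$ for $j\geqslant j_0$. Hence $w_j-w_h\geqslant j-h-j_0-3$ whenever $h\leqslant j$. It follows that $0\leqslant a_j-w_j\leqslant j_0+4$, and so
\[
N\big(n-k(j_0+4)\big)\leqslant R_k(n)\leqslant N(n).
\]
Because $\beta\leqslant1$, a bounded shift of $n$ changes $cn^\beta$ by $O(1)$. The theorem follows.
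\end{proof}

\section{Estimates for the random convolutions}\label{s:random}

We prove Proposition \ref{prop:moments} in two steps. The terms that involve a single measure $\varepsilon_\ell$ are bounded for every value of the random variables, and this is where the antithetic choice matters. The remaining terms are handled by induction with a martingale inequality.

\subsection{Quadrature of concave functions}

\begin{lem}\label{lem:concave}
Let $0=z_0<z_1<\cdots$ be such that $z_\ell-z_{\ell-1}$ is nondecreasing, and put $z_{-1}=0$. For $\ell\geqslant1$ let $\nu_\ell$ be a signed measure on $[z_{\ell-1},z_\ell]$ that annihilates affine functions and has total variation at most $V$. Let $g\geqslant0$ be continuous, concave and nonincreasing on $[0,z_*]$, and zero on $(z_*,\infty)$. If $z_{q-1}\leqslant z_*<z_q$, then
\[
\sum_{\ell=1}^\infty\Big|\int g\,d\nu_\ell\Big|\leqslant3Vg(z_{q-2}).
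\]
\end{lem}

\begin{proof}
The terms with $\ell>q$ vanish. The terms with $\ell=q-1$ and $\ell=q$ are each at most $Vg(z_{q-2})$. Suppose now that $q\geqslant3$. Let $d=z_{q-1}-z_{q-2}$, and let $g'$ be the right derivative of $g$. For $\ell\leqslant q-2$ and $z\in[z_{\ell-1},z_\ell]$, concavity gives
\[
\big|g(z)-g(z_{\ell-1})-g'(z_{\ell-1})(z-z_{\ell-1})\big|\leqslant d\,\big(g'(z_{\ell-1})-g'(z_\ell)\big).
\]
We integrate against $\nu_\ell$ and sum over $\ell$. Since $g'(0)\leqslant0$, we obtain
\[
\sum_{\ell=1}^{q-2}\Big|\int g\,d\nu_\ell\Big|\leqslant-Vd\,g'(z_{q-2})\leqslant V\big(g(z_{q-2})-g(z_{q-1})\big)\leqslant Vg(z_{q-2}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:diagonal}
Let $0\leqslant\gamma<1$, $1\leqslant m\leqslant k$ and $X\geqslant1$. For every $t\leqslant X$ and every value of the variables $U_\ell$,
\[
\sum_{\ell=1}^\infty\big|\Pi_\gamma*\varepsilon_\ell^{*m}(t)\big|\lesssim X^{(1-\alpha)\gamma}.
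\]
\end{lem}

\begin{proof}
We may assume that $t\geqslant0$. If $m=1$, we apply Lemma \ref{lem:concave} with
\[
z_\ell=2\ell,\qquad\nu_\ell=\widetilde\varepsilon_\ell,\qquad g(z)=\Pi_\gamma(t-\varphi(z)),\qquad z_*=\varphi^{-1}(t).
\]
The function $g$ is concave on $[0,z_*]$ because $\varphi$ is convex and $\Pi_\gamma$ is concave and nondecreasing on $[0,\infty)$.

If $m\geqslant2$, we apply the same lemma with
\[
z_\ell=my_\ell,\qquad\nu_\ell=\varepsilon_\ell^{*m},\qquad g(z)=\Pi_\gamma(t-z),\qquad z_*=t.
\]
The gaps $y_\ell-y_{\ell-1}$ are nondecreasing by the convexity of $\varphi$. The measure $\nu_\ell$ has total variation at most $4^m$. It annihilates affine functions because it is a convolution of at least two measures of total mass zero.

In both cases $my_{q-1}\leqslant t<my_q$, so that $q\lesssim X^\alpha$. With $y_{-1}=0$ we conclude that
\[
g(z_{q-2})\leqslant\big(m(y_q-y_{q-2})\big)^\gamma\lesssim q^{(1/\alpha-1)\gamma}\lesssim X^{(1-\alpha)\gamma}.\qedhere
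\]
\end{proof}

\subsection{Moments of the convolution powers}
We shall use the following known inequality; see \cite[Theorem 2.1]{Rio}. If $p\geqslant2$ and $d_1,\ldots,d_q$ are martingale differences in $L^p$, then
\begin{equation}\label{eq:rio}
\Big\|\sum_{\ell=1}^qd_\ell\Big\|_p^2\leqslant(p-1)\sum_{\ell=1}^q\|d_\ell\|_p^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Let $L$ be the least integer with $y_L>X$, so that $L\lesssim X^\alpha$. Put $\eta_q=\varepsilon_1+\cdots+\varepsilon_q$ and $\eta_0=0$. All our measures are supported in $[0,\infty)$, and hence $\Pi_\gamma*\varepsilon^{*m}(X)=\Pi_\gamma*\eta_L^{*m}(X)$. It is therefore enough to prove that the quantities
\[
M_m=\sup_{q\leqslant L}\ \sup_{t\leqslant X}\big\|\Pi_\gamma*\eta_q^{*m}(t)\big\|_p
\]
satisfy
\begin{equation}\label{eq:induction}
M_m\lesssim X^{(1-\alpha)\gamma}(pL)^{(m-1)/2},\qquad1\leqslant m\leqslant k.
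\end{equation}
For $m=1$ this follows from Lemma \ref{lem:diagonal}.

Let $m\geqslant2$. Expanding $\eta_\ell^{*m}-\eta_{\ell-1}^{*m}$ and summing over $\ell$, we get
\begin{equation}\label{eq:telescope}
\Pi_\gamma*\eta_q^{*m}(t)=\sum_{r=1}^{m-1}\binom mr\sum_{\ell=1}^qZ_{\ell,r}+\sum_{\ell=1}^q\Pi_\gamma*\varepsilon_\ell^{*m}(t),
\end{equation}
where
\[
Z_{\ell,r}=\int\Pi_\gamma*\eta_{\ell-1}^{*(m-r)}(t-y)\,d\varepsilon_\ell^{*r}(y).
\]
The integrand depends only on $U_1,\ldots,U_{\ell-1}$, and the measure only on $U_\ell$. We condition on $U_\ell$ and apply Minkowski's integral inequality. Since $t-y\leqslant X$ on the support of the measure, we obtain
\[
\|Z_{\ell,r}\|_p\leqslant4^rM_{m-r}.
\]
By (iii), the variables $Z_{\ell,1}$ are martingale differences, so \eqref{eq:rio} applies to their sum. For $r\geqslant2$ we use the triangle inequality, and for the last sum in \eqref{eq:telescope} we use Lemma \ref{lem:diagonal}. This gives
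\[
M_m\lesssim(pL)^{1/2}M_{m-1}+L\sum_{r=2}^{m-1}M_{m-r}+X^{(1-\alpha)\gamma}.
\]
As $L\leqslant(pL)^{r/2}$ for $r\geqslant2$, estimate \eqref{eq:induction} follows by induction on $m$.
\end{proof}

\section{Estimate from above for the term $\mathcal J$ in (\ref{eq:J})}\label{s:above}

We return to an arbitrary sequence and to the full range $0<\beta<k$. Our aim is to pass from information on $f^k-P$ to information on $f$. One cannot simply compare $f$ with $P^{1/k}$, because $f$ may stay close to another $k$-th root of $P$ on part of the window. A bound for the derivative is not affected by this ambiguity.

\subsection{Approximate roots of holomorphic functions}

\begin{lem}\label{lem:root}
Let $u$ and $v$ be holomorphic near the closed disc $D$ of center $s_0$ and radius $r$. Assume that $V=|v(s_0)|>0$ and that $|v|\leqslant\Lambda V$ on $D$. Set $M=\max_D|u^k-v|$. Then
\[
|u'(s_0)|\leqslant C\Big(V^{\frac1k-1}|v'(s_0)|+\frac1r\min\big\{V^{\frac1k-1}M,\ M^{\frac1k}\big\}\Big),
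\]
where $C$ depends only on $k$ and $\Lambda$.
\end{lem}

\begin{proof}
Suppose first that $M\leqslant V/2$. Then $|u(s_0)|^k\geqslant V/2$, and the minimum equals its first entry. Cauchy's estimate for $u^k-v$ gives
\[
k\,|u(s_0)|^{k-1}|u'(s_0)|\leqslant|v'(s_0)|+\frac Mr,
\]
which proves the claim in this case.

Suppose next that $M>V/2$. Then $|u|^k\leqslant(2\Lambda+1)M$ on $D$, and Cauchy's estimate for $u$ gives
\[
|u'(s_0)|\leqslant\frac{(2\Lambda+1)^{1/k}M^{1/k}}r.
\]
Since now $M^{1/k}\leqslant2V^{1/k-1}M$, the claim follows again.
\end{proof}

\subsection{Integration over the window}

\begin{prop}\label{prop:above}
If $W<\infty$ and $1/X\leqslant T\leqslant\delta/4$, then
\[
\mathcal J(X,T)\lesssim X^{1+2\alpha}+X^2\min\big\{T^{2+2(k-1)\alpha}W,\ T^{1+1/k}W^{1/k}\big\}.
\]
\end{prop}

\begin{proof}
For $|\tau|\leqslant T$ let $s_\tau=2/X+i\tau$, and let $D_\tau$ be the closed disc of center $s_\tau$ and radius $r=1/(2X)$. Every $s\in D_\tau$ satisfies
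\[
\operatorname{Re}s\geqslant\frac{3}{2X},\qquad\frac34|s_\tau|\leqslant|s|\leqslant\frac54|s_\tau|\leqslant4T\leqslant\delta.
\]
By Lemma \ref{lem:P} we may apply Lemma \ref{lem:root} on $D_\tau$ with $u=f$, $v=P$ and $\Lambda\lesssim1$. Here
\[
V^{\frac1k-1}\approx|s_\tau|^{(k-1)\alpha}\lesssim T^{(k-1)\alpha},\qquad V^{\frac1k-1}|P'(s_\tau)|\lesssim|s_\tau|^{-1-\alpha}.
\]
Writing $M(\tau)=\max_{D_\tau}|f^k-P|$, we obtain
\begin{equation}\label{eq:pointwise}
|f'(s_\tau)|\lesssim|s_\tau|^{-1-\alpha}+X\min\big\{T^{(k-1)\alpha}M(\tau),\ M(\tau)^{1/k}\big\}.
\end{equation}

Next we bound $M(\tau)$ in mean square. By \eqref{eq:identity}, $M(\tau)\leqslant4T\max_{D_\tau}|\mathcal E|$. The sub-mean value property on discs of radius $r$ centered in $D_\tau$ gives
\[
\max_{D_\tau}|\mathcal E|^2\leqslant\frac1{\pi r^2}\int_{1/X}^{3/X}\int_{\tau-1/X}^{\tau+1/X}|\mathcal E(x+iy)|^2\,dy\,dx.
\]
We integrate in $\tau$ and use \eqref{eq:parseval}, noting that $T+1/X\leqslant\pi$. The result is
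\[
\int_{-T}^TM(\tau)^2d\tau\lesssim T^2X\int_{1/X}^{3/X}\int_{-\pi}^\pi|\mathcal E(x+iy)|^2\,dy\,dx\lesssim T^2W.
\]
By H\"older's inequality we also have
\[
\int_{-T}^TM(\tau)^{2/k}d\tau\lesssim T^{1-1/k}(T^2W)^{1/k}=T^{1+1/k}W^{1/k}.
\]
Finally, $\int_{\mathbb R}|s_\tau|^{-2-2\alpha}d\tau\lesssim X^{1+2\alpha}$. The proposition follows by squaring \eqref{eq:pointwise} and integrating.
\end{proof}

\section{Estimate from below for the term $\mathcal J$ in (\ref{eq:J})}\label{s:below}

In this last section a nonnegative kernel reduces $\mathcal J$ to its diagonal part. We then check that the diagonal is large, which amounts to saying that the sequence has about $X^\alpha$ terms of size comparable to $X$.

\subsection{The kernel $K_T$}
For $T>0$ consider the Fej\'er kernel
\[
K_T(x)=\int_{-T}^T\Big(1-\frac{|\tau|}T\Big)e^{-i\tau x}d\tau=T\Big(\frac{\sin(Tx/2)}{Tx/2}\Big)^2.
\]
It is nonnegative, and $K_T(0)=T$.

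\begin{lem}\label{lem:kernel}
If $W<\infty$, then $\mathcal J(X,T)\geqslant Tf''(4/X)$.
\end{lem}

\begin{proof}
The series $f'(s)=-\sum_ja_je^{-a_js}$ converges absolutely for $\operatorname{Re}s=2/X$. Hence
\begin{align*}
\mathcal J(X,T)&\geqslant\int_{-T}^T\Big(1-\frac{|\tau|}T\Big)\Big|f'\Big(\frac2X+i\tau\Big)\Big|^2d\tau\\
&=\sum_{j,h}a_ja_he^{-2(a_j+a_h)/X}K_T(a_j-a_h)\geqslant T\sum_ja_j^2e^{-4a_j/X}=Tf''(4/X).\qedhere
\end{align*}
\end{proof}

\subsection{The diagonal term}

\begin{prop}\label{prop:below}
If $W\leqslant X^{1+2\kappa}$ and $X$ is sufficiently large in terms of $k$, $\beta$ and $c$, then $\mathcal J(X,T)\gtrsim TX^{2+\alpha}$.
\end{prop}

\begin{proof}
Let $y\in\{4,5,6\}$. By the Cauchy--Schwarz inequality,
\[
\big|(1-e^{-y/X})\mathcal E(y/X)\big|\leqslant\frac6X\,W^{1/2}\Big(\sum_{n=0}^\infty e^{-7n/X}\Big)^{1/2}\lesssim X^\kappa.
\]
Observe that $\kappa\leqslant(k-1)\alpha<\beta$, and that $f$ is positive on the real axis. Thus \eqref{eq:identity} and Lemma \ref{lem:P} give
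\[
f(y/X)=\big(c\,\Gamma(\beta+1)\big)^{1/k}\,y^{-\alpha}X^\alpha\big(1+O(X^{-1}+X^{\kappa-\beta})\big),
\]
with a constant that does not depend on the sequence. By strict convexity, $4^{-\alpha}-2\cdot5^{-\alpha}+6^{-\alpha}>0$. Moreover, $f''$ is decreasing on the real axis. Therefore, for large $X$,
\[
X^{-2}f''(4/X)\geqslant f(4/X)-2f(5/X)+f(6/X)\gtrsim X^\alpha.
\]
Together with Lemma \ref{lem:kernel}, this proves the proposition.
\end{proof}

Propositions \ref{prop:above} and \ref{prop:below} are the estimates \eqref{eq:above} and \eqref{eq:below}, so the proof of Theorem \ref{thm:lower} is complete.

\end{document}
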